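\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\mathbb P}
\newcommand{\ob}{\mathcal O}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Characteristic foliation on singular vertical subvarieties of holomorphic symplectic manifolds}
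\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective irreducible holomorphic symplectic manifold. Abugaliev proved that a very general leaf of the characteristic foliation on a smooth vertical hypersurface is Zariski dense in a fiber. We study vertical subvarieties of any codimension and with any singularities, in the Euclidean topology. If a very general fiber of $\pi$ is simple, we prove that almost every leaf over $Z\subset B$ is dense in its fiber, unless $Z$ lies in one fixed proper closed subset of $B$. In particular, density fails for only finitely many vertical hypersurfaces. We also describe the closures when the fibers are not simple. For $B=\pr^n$ we prove that density always holds if $\pi^{-1}(Z)$ is smooth, and that if $\pi^{-1}(Z)$ has rational singularities it can fail only when $Z$ is linear. We give a line and a cubic curve over which it does fail.
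\end{abstract}

\section{Introduction}
We work over $\C$ and start by fixing the objects of the paper.

\begin{dfn}
A smooth projective variety $X$ is an \emph{irreducible holomorphic symplectic} (IHS) manifold if it is simply connected and $\h^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. A \emph{Lagrangian fibration} is a surjective morphism $\pi:X\to B$ with connected fibers onto a normal projective variety with $0<\dim B<\dim X$.
\end{dfn}

Throughout, $\dim X=2n\ge4$. All fibers of $\pi$ are Lagrangian of dimension $n$, and the smooth ones are abelian varieties \cite{Ma1}. Let $B^o$ be the largest smooth open subset of $B$ over which $\pi$ is smooth.

\begin{dfn}
Let $Z\subset B$ be an irreducible subvariety meeting $B^o$, with $0<\dim Z<n$, and put $Z^o=Z^{sm}\cap B^o$. The closure $Y$ of $\pi^{-1}(Z^o)$ is the {\bf vertical subvariety} over $Z$. Its {\bf characteristic foliation} $F$ is the kernel of $\sigma|_Y$. It has rank $n-\dim Z$ and is tangent to the fibers $X_b$ of $\pi$.
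\end{dfn}

The same kernel defines a foliation on any hypersurface $Y\subset X$. For smooth $Y$ it was studied by Hwang and Viehweg \cite{HV}, Amerik and Campana \cite{AC}, and Amerik and Guseva \cite{AG}. Campana conjectured that the Zariski closure of a very general leaf has dimension $1$, $n$ or $2n-1$ when the Beauville--Bogomolov square of $Y$ is negative, zero or positive, respectively. Abugaliev settled the positive case in \cite{Ab2} and proved the following for square zero.

\begin{thm}[\cite{Ab1}]\label{ab}
If $Y$ is a smooth vertical hypersurface, then a very general leaf of $F$ is Zariski dense in a fiber of $\pi$.
\end{thm}

As explained in the survey \cite{AH}, the only remaining ingredient of the conjecture was abundance, which is the subject of the recent preprints \cite{EM,O2}. Among singular hypersurfaces, those over the discriminant were treated by Hwang and Oguiso \cite{HO}: their leaves are algebraic. We are interested in all the other vertical hypersurfaces. We also allow any codimension, and we use the finer topology.

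\begin{dfn}
We call $Z$ {\bf non-resonant} if for almost every $b\in Z^o$ (for the Lebesgue measure) the leaves of $F$ in $X_b$ are dense in $X_b$ in the Euclidean topology. Otherwise $Z$ is {\bf resonant}. An abelian subvariety $A\subset X_b$ is {\bf persistent} if $\h_1(A,\Q)$ remains a Hodge substructure of $\h_1(X_{b'},\Q)$ for all $b'\in B^o$ near $b$.
\end{dfn}

Over a non-resonant $Z$ the conclusion of Theorem \ref{ab} holds. Our main result makes no assumption on the singularities of $Y$, $Z$ or $B$.

\begin{thm}\label{main}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective IHS manifold. There is a dense Zariski open subset $U\subset B^o$ for which the following holds.
\begin{enumerate}
\item For every $Z$ meeting $U$ and almost every $b\in Z^o$, the Euclidean closures of the leaves of $F$ in $X_b$ are the translates of a persistent abelian subvariety.
\item If a very general fiber of $\pi$ is simple, then every $Z$ meeting $U$ is non-resonant. In particular, only finitely many hypersurfaces of $B$ are resonant.
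\item If a very general fiber is neither simple nor isogenous to a power of an elliptic curve with complex multiplication, then uncountably many hypersurfaces are resonant.
\end{enumerate}
\end{thm}

Thus a non-isotrivial fibration has finitely many resonant hypersurfaces if and only if its very general fiber is simple. This is so, for instance, when $B=\pr^n$ and the local monodromies in codimension one are unipotent (Corollary \ref{unip}).

For mild singularities we can say what the exceptions look like. Here we assume $B=\pr^n$. This holds if $B$ is smooth \cite{Hw}, and it always holds according to the preprint \cite{O1} (see also \cite{Ki}).

\begin{thm}\label{second}
Let $\pi:X\to\pr^n$ be a Lagrangian fibration of a projective IHS manifold, and let $Y$ be the vertical subvariety over $Z$, of any codimension.
\begin{enumerate}
\item If $Y$ has rational singularities and $Z$ is not a linear subspace, then $Z$ is non-resonant.
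\item If $Y$ is smooth, then $Z$ is non-resonant.
\end{enumerate}
\end{thm}

One might hope that for simple fibers there are no resonant hypersurfaces at all, or at least that they are all hyperplanes. Both statements are false. In Section \ref{sex} we find, in fibrations with simple very general fiber, a resonant line for which $Y$ has only nodes, and a resonant cubic curve. We also show that ``almost every $b$'' cannot be replaced by ``every $b$ in a dense Zariski open set''. We do not settle part 3 of Theorem \ref{main} for isotrivial fibrations with complex multiplication, and we obtain no bound for the degree of $B\setminus U$.

Let us describe the method and its origins. A resonant subvariety carries a real subvariation of Hodge structures which is tangent to it. Amerik and Verbitsky \cite{AV} used Hodge theory in a similar way for orbits of parabolic automorphisms. The subvariety is then swept out by submanifolds which are flat for the affine structure of $B^o$; such submanifolds also appear in \cite{KV}. We control them by the Ax--Schanuel theorem of \cite{BCFN}, in the spirit of the geometric Zilber--Pink theorem \cite{BKU}. For Theorem \ref{second} we turn the subvariation into a splitting of $T_{\pr^n}|_Z$. Splittings of the tangent bundle and of the variation were related by Bakker and Schnell \cite{BS}, and our last step is a variant of a theorem of Van de Ven \cite{VdV}.

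\section{Foliations and Zariski closures}
This section contains two general statements on integral manifolds. The first one is elementary.

\begin{lem}\label{frob}
Let $S$ be a locally closed subvariety of a smooth variety $P$, and let $\mathcal E\subset T_P|_S$ be an algebraic subbundle. Call a complex submanifold $M\subset P$ integral if $M\subset S$ and $T_M=\mathcal E|_M$. Let $A$ be the Zariski closure in $S$ of the union of all integral manifolds. Then every smooth point of $A$ lies on an integral manifold.
\end{lem}
\begin{proof}
The inclusion $\mathcal E\subset T_A$ holds at the points of $A^{sm}$ lying on integral manifolds. These points are Zariski dense, so it holds on $A^{sm}$. The Lie bracket now gives an algebraic bundle map $\Lambda^2\mathcal E\to T_{A^{sm}}/\mathcal E$. It vanishes at the same points, hence everywhere, and the Frobenius theorem applies.
\end{proof}

The second one is a case of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo. We recall their argument, which is short in this case.

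\begin{thm}[{\cite[Theorem A]{BCFN}}]\label{as}
Let $\Gamma$ be a connected linear algebraic group whose Lie algebra satisfies $[\fg,\fg]=\fg$. Let $P\to Z$ be an algebraic principal $\Gamma$-bundle over a smooth connected variety, with a flat algebraic connection whose monodromy is Zariski dense in $\Gamma$. Let $M\subset P$ be a connected horizontal complex submanifold with Zariski dense image in $Z$. Then the Zariski closure $R$ of $M$ satisfies
\[\dim R\ge\dim M+\dim\Gamma.\]
\end{thm}
\begin{proof}
Let $\Omega$ be the connection form, so that $d\Omega=-\frac12[\Omega,\Omega]$. Replace $R$ by a smooth dense open subset on which $\Omega|_R$ has constant rank, and $M$ by its intersection with this subset. If a local vector field $v$ on $R$ satisfies $\Omega(v)=0$, then $L_v\Omega=\iota_vd\Omega=0$. Hence the subspace $\Omega(T_{R,p})\subset\fg$ is constant along $M$. By Zariski density it is a constant subspace $\fh$ on $R$. The structure equation shows that $\fh$ is a subalgebra, and $\dim\fh\le\dim R-\dim M$.

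The pull-back of $P$ to $R$ has a tautological section, along which the connection form has values in $\fh$. So its monodromy lies in the connected Lie subgroup with Lie algebra $\fh$. As $R\to Z$ is dominant, the image of $\pi_1(R)$ has finite index in $\pi_1(Z)$, and this subgroup is Zariski dense in $\Gamma$. By a theorem of Chevalley \cite[Corollary 7.9]{Bor} we get $[\fh,\fh]=[\fg,\fg]=\fg$.
\end{proof}

\section{Lagrangian fibrations and closures of the leaves}
In this section we express the closures of the leaves in terms of Hodge theory. Let $\VV=R^1\pi_*\Q$ on $B^o$, with fibers $V_b$ and with the polarization $Q$ given by an ample class on $X$. Let $(\cV,\nabla)$ be the algebraic Gauss--Manin bundle and $\cV^{1,0}$ its Hodge subbundle. For $|t|=1$, let $h_b(t)$ act as $t$ on $V_b^{1,0}$ and as $\bar t$ on $V_b^{0,1}$. By the \emph{algebraic monodromy group} we mean the identity component of the Zariski closure of the monodromy.

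\begin{thm}[Deligne {\cite[\S4]{De1}}, Andr\'e \cite{An}]\label{hodge}
Pull $\VV$ back to a smooth connected variety mapping to $B^o$.
\begin{enumerate}
\item The monodromy representation and the algebraic monodromy group are semisimple. The Hodge components of a global flat tensor are flat.
\item Outside a countable union of proper subvarieties the Mumford--Tate group takes its generic value. At these points, called Hodge generic, it contains the algebraic monodromy group as a normal subgroup.
\end{enumerate}
\end{thm}

We also need three facts specific to Lagrangian fibrations.

\begin{thm}\label{facts}
\leavevmode
\begin{enumerate}
\item {\rm(Matsushita, Voisin; see \cite{Ba}.)} The space $\h^0(B^o,\Lambda^2\VV)$ has dimension one. Hence $\VV_\R$ is irreducible as a real variation of Hodge structures.
\item {\rm(Bakker \cite{Ba}.)} If $\pi$ is not isotrivial, its period map is generically finite.
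\item {\rm(Kim, Laza, Martin \cite{KLM}.)} If $\pi$ is isotrivial, its smooth fibers are isogenous to the $n$-th power of an elliptic curve.
\end{enumerate}
\end{thm}

Contracting $\sigma$ with a lift of a tangent vector gives an algebraic isomorphism
\[\theta:T_{B^o}\longrightarrow\cV^{1,0}.\]
As $d\sigma=0$, the $\cV$-valued $1$-form $\theta$ is $\nabla$-closed (see \cite{DM}). On the universal cover we can therefore write $\theta=dz$, where $z$ is an immersion into a fixed fiber $V_\C$. Its tangent space at $b$ is the Lagrangian subspace $V_b^{1,0}$. The map $z$ is equivariant for an action of $\pi_1(B^o)$ on $V_\C$ by affine maps, the {\bf affine monodromy}.

\begin{dfn}
Let $\WW_Z\subset\VV_\R|_{Z^o}$ be the sheaf of local flat sections $\alpha$ such that $\alpha^{1,0}$ is a section of $\theta(T_{Z^o})$. We write $W_b$ for its stalks.
\end{dfn}

\begin{prop}\label{closure}
The sheaf $\WW_Z$ is a real subvariation of Hodge structures of rank at most $2\dim Z$. For almost every $b\in Z^o$, the Euclidean closures of the leaves in $X_b$ are the translates of the real subtorus whose annihilator in $V_b$ is $W_b\cap V_b$. In particular, $Z$ is resonant if and only if $\WW_Z\cap\VV\ne0$.
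\end{prop}
\begin{proof}
For a flat section $\alpha$, the image of $\alpha^{1,0}$ in $\cV^{1,0}/\theta(T_{Z^o})$ is real analytic. On a ball it vanishes either identically or on a set of measure zero. Hence $\WW_Z$ is a local system. There are countably many rational classes, so for almost every $b$ we have
\[W_b\cap V_b=\{\alpha\in V_b:\ \alpha^{1,0}\in\theta(T_{Z,b})\}.\]
The restriction of $F$ to $X_b$ is the translation invariant distribution given by the annihilator $F_b\subset(V_b^{1,0})^*$ of $\theta(T_{Z,b})$. The closure of a leaf is a translate of the closure of $\exp(F_b)$. This is the subtorus defined by the rational classes vanishing on $F_b$. A real class $\alpha=2\operatorname{Re}\alpha^{1,0}$ vanishes on the complex subspace $F_b$ if and only if $\alpha^{1,0}$ does. This proves the statement on closures.

By semisimplicity there is a flat projector $p$ of $\VV_\R|_{Z^o}$ onto $\WW_Z$. Its Hodge components are flat, so $h(t)ph(t)^{-1}$ is flat, and its image $h(t)\WW_Z$ is a local system. The condition $\alpha^{1,0}\in\theta(T_{Z,b})$ is preserved by $h_b(t)$. Therefore $h(t)\WW_Z\subset\WW_Z$ for all $t$, which means that $\WW_Z$ is a subvariation. The bound on the rank follows from $W_b^{1,0}\subset\theta(T_{Z,b})$.
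\end{proof}

The next lemma will show that affine monodromy groups contain many translations.

\begin{lem}\label{exact}
Let $S$ be a smooth variety mapping to $B^o$, and let $e$ be a complex linear combination of endomorphisms of the rational variation $\VV|_S$. If $e\theta|_S=\nabla s$ for a global holomorphic section $s$ of $\cV|_S$, then $e\theta|_S=0$.
\end{lem}
\begin{proof}
We restrict to curves and pass to finite covers. So we may assume that $S$ is an affine curve and that $\mathcal A=X\times_BS$ has a section, hence is an abelian scheme. By \cite[4.4.3]{De1} we can write $e=\sum c_j\varphi_j^*$ with $\varphi_j\in\End(\mathcal A/S)$. Put $\eta=\sum c_j\varphi_j^*(\sigma|_{\mathcal A})$. This form vanishes on the fibers, and its contraction with a lift of $v\in T_S$ is $e\theta(v)$.

As $S$ is an affine curve, the kernel of $\h^2(\mathcal A,\C)\to\h^0(S,\Lambda^2\VV_\C)$ is $\h^1(S,\VV_\C)$, and $[\eta]$ corresponds to $\pm[e\theta]=0$. On the other hand, $\eta$ is a combination of pull-backs of $\sigma$ under morphisms $\mathcal A\to X$. So it extends holomorphically to a smooth projective compactification of $\mathcal A$. Such forms inject into $\h^2(\mathcal A,\C)$ by \cite[3.2.13]{De1}. Hence $\eta=0$.
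\end{proof}

\section{Monodromy of a flat submanifold}\label{smon}
In this section $\pi$ is not isotrivial. Let $G\subset\Sp(V_\C)$ be its algebraic monodromy group, with Lie algebra $\fg$. Our aim is Theorem \ref{flat}, which describes the flat submanifolds of $B^o$ outside a proper closed subset.

We first need the shape of $G$. The Mumford--Tate group of a very general fiber has been studied by Varvak \cite{Va}, where the same products of symplectic groups appear. We claim no novelty for the next proposition and include a proof for completeness.

\begin{prop}\label{sp}
There is an orthogonal decomposition $V_\C=V_1\oplus\dots\oplus V_m$ such that $G=\prod\Sp(V_i)$.
\end{prop}
\begin{proof}
By Theorem \ref{hodge}, the $G$-invariant tensors form a constant Hodge substructure. They determine the reductive group $G$. So $h_b(t)$ normalizes $G$, and $h_{b'}(t)\in G\,h_b(t)$ for $b'$ near $b$. By rigidity of homomorphisms from the circle, $h_{b'}$ and $h_b$ are conjugate under $G$. Hence $V_{b'}^{1,0}$ is the graph of an element of
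\[\mathfrak a:=\fg^{-1,1}\subset\Sym^2(V_b^{1,0})^*,\]
where $Q$ identifies $V_b^{0,1}$ with $(V_b^{1,0})^*$. Near $b$, the Lagrangian image of $z$ is the graph of $d\Phi$ for a holomorphic germ $\Phi$ on $V_b^{1,0}$. The Hessian of $\Phi$ has values in $\mathfrak a$.

We claim that $\mathfrak a$ contains an element of rank one. Suppose not. Then the quadratic forms in $\mathfrak a^\perp\subset\Sym^2V_b^{1,0}$ have no common zero except the origin. So they generate an ideal containing all forms of large degree. As differential operators they annihilate $\Phi$, hence $\Phi$ is a polynomial. The graph $L$ of $d\Phi$ is then the Zariski closure of the image of $z$, and it is preserved by the Zariski closure $\Gamma$ of the affine monodromy.

The translations in $\Gamma$ form a monodromy invariant subspace $A$. It is tangent to $L$, so $A\subset V_{b'}^{1,0}$ for all $b'$. Thus $A\oplus\bar A$ defines an isotrivial real subvariation, and $A=0$ by Theorem \ref{facts}(1). Therefore $\Gamma$ is isomorphic to its linear part. It is reductive, so it fixes a point $c\in V_\C$. Then $z-c$ is a global section of $\cV$ with derivative $\theta$, contradicting Lemma \ref{exact}. The claim follows.

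Put $N_v=Q(\cdot,v)v$ and $\Sigma=\{v\in V_\C:N_v\in\fg\}$. By the claim $\Sigma\neq\{0\}$. This set is stable under the monodromy, complex conjugation and $h_b(t)$, so it spans $V_\C$ by Theorem \ref{facts}(1). The $N_v$ with $v\in\Sigma$ span an ideal $\fg'$ of $\fg$, which is semisimple. Decompose $V_\C=\bigoplus V_i$ into irreducible $\fg'$-modules. An operator $N_v\ne0$ has rank one, so it is nonzero on exactly one $V_i$. Then $v\in V_i$, and $v\perp V_j$ for $j\neq i$. It follows that the $V_i$ are mutually orthogonal and that $\fg'=\bigoplus\fg_i'$ with $\fg_i'\subset\mathfrak{sp}(V_i)$.

An irreducible subalgebra of $\mathfrak{sp}(V_i)$ generated by operators $N_v$ is the whole of $\mathfrak{sp}(V_i)$ \cite[Lemme 5.11]{De2}. Finally, $\bigoplus\mathfrak{sp}(V_i)$ is its own normalizer in $\mathfrak{sp}(V_\C)$, so $\fg=\fg'$.
\end{proof}

If $m=1$, a very general fiber is simple by Theorem \ref{hodge}(2).

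\begin{cor}\label{unip}
Let $X\to\pr^n$ be any Lagrangian fibration with unipotent local monodromy around each component of the discriminant. Then its very general fiber is simple.
\end{cor}
\begin{proof}
The monodromy group is generated by unipotent elements, so its Zariski closure is connected. It is nontrivial by Theorem \ref{facts}(1), hence the fibration is not isotrivial. Each $V_i$ gives an invariant in $\Lambda^2V_\C$, so $m=1$.
\end{proof}

By Theorem \ref{facts}(2), the period map is an immersion on a dense Zariski open subset of $B^o$. Let $B'$ be a connected finite \'etale cover of this subset whose monodromy lies in $G$. The circle $h_b$ normalizes $G$ and is connected, so it lies in $G$. The commutant of $G$ is defined over $\Q$ and is spanned by the projectors $e_i$ onto the $V_i$. Hence the $e_i$ are complex combinations of endomorphisms of the rational variation $\VV|_{B'}$. They give algebraic decompositions $\cV=\bigoplus\cV_i$ and $T_{B'}=\bigoplus T_i$, where $\theta(T_i)=\cV_i^{1,0}$. For $I\subset\{1,\dots,m\}$ we write $V_I$ and $T_I$ for the partial sums.

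The differential of the period map is $u\mapsto C(u,\cdot,\cdot)$, where $C(u,v,w)=Q(\nabla_u\theta(v),\theta(w))$ is the symmetric cubic form of \cite{DM}. It vanishes when $v\in T_i$, $w\in T_j$ and $i\ne j$. By symmetry, $C(u,v,w)=\sum_iC(u_i,v_i,w_i)$. As the period map is an immersion, we obtain on $B'$:
\begin{equation}\label{star}
\text{the derivative of the subspace $V_i^{1,0}\subset V_i$ along $u$ vanishes}\iff u_i=0.
\end{equation}

\begin{dfn}
A {\bf flat pair} consists of a connected complex submanifold $M\subset B'$ of dimension $k\ge1$ and a local system $\WW\subset\VV_\C|_M$ of rank $2k$, such that $\theta(T_{M,x})=W_x\cap V_x^{1,0}$ for all $x\in M$. The pair is {\bf standard} if $W_x=V_I$ for some $I$, at one and hence at every point.
\end{dfn}

Here $M$ need not be closed or algebraic, and $\WW$ need not be real.

\begin{prop}\label{generic}
A flat pair passing through a Hodge generic point of $B'$ is standard.
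\end{prop}
\begin{proof}
Let $Z$ be the Zariski closure of $M$ in $B'$, and let $N$ be the algebraic monodromy group of $Z^{sm}$. The irreducible variety $Z$ contains a Hodge generic point of $B'$, so $Z^{sm}$ and $B'$ have the same generic Mumford--Tate group. By Theorem \ref{hodge}(2), $N$ is normal in $G$. So $N=\prod_{i\in I}\Sp(V_i)$ for some $I$. For $j\notin I$ the factor $V_j$ has finite monodromy on $Z^{sm}$, hence its Hodge decomposition is flat there. By \eqref{star} we get $T_Z\subset T_I$. In particular,
\[\dim Z\le r:=\tfrac12\dim V_I.\]

Thus $\theta|_Z$ has values in $V_I$, and the affine monodromy of $Z^{sm}$ acts on $V_I$. Replace $Z$ by a finite \'etale cover of $Z^{sm}$ for which the Zariski closure $\Gamma$ of this action is connected. Replace $M$ by a lift of a small ball in it, which is still Zariski dense.

We show that $\Gamma=N\ltimes V_I$. The translations in $\Gamma$ form an $N$-submodule $V_J$ with $J\subset I$. Suppose that $i\in I\setminus J$. Then $\Gamma$ acts on $V_i$ through the reductive group $\Gamma/V_J\cong N$, so it has a fixed point there. This means that $e_i\theta|_Z$ is exact, and it vanishes by Lemma \ref{exact}. By \eqref{star} the subspace $V_i^{1,0}$ is flat along $Z$. This is impossible, since $N$ acts irreducibly on $V_i$.

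Let $P$ be the variety of triples $(x,g,y)$, where $x\in Z$, $y\in V_I$, and $g$ is a collection of symplectic isomorphisms $\cV_{i,x}\to V_i$ for $i\in I$. It is a principal $\Gamma$-bundle over $Z$. The equations $\nabla g=0$ and $dy=g\theta$ define a flat algebraic connection on it, whose monodromy is the affine monodromy. The Lie algebra of $\Gamma$ is perfect.

Take the base point in $M$, write $W$ for the fiber of $\WW$ there, and lift $M$ horizontally starting from $g=\mathrm{id}$, $y=0$. As $\WW$ is flat and contains $\theta(T_M)$, the coordinate $y$ stays in $W\cap V_I$ on this lift. Theorem \ref{as} gives
\[k+\dim N+2r\ \le\ \dim Z+\dim N+\dim(W\cap V_I).\]
Hence $k+r\le\dim(W\cap V_I)\le\min(2k,2r)$. This forces $k=r$ and $W=V_I$.
\end{proof}

\begin{thm}\label{flat}
There is a proper Zariski closed subset of $B'$ which contains $M$ for every non-standard flat pair $(M,\WW)$.
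\end{thm}
\begin{proof}
It is enough to treat one value of $k$. Let $P$ be the Grassmann bundle of subspaces of dimension $2k$ in the fibers of $\cV$ over $B'$. Let $S\subset P$ be the locally closed set of pairs $(x,W)$ such that $\dim(W\cap V_x^{1,0})=k$ and $W\ne V_I$ for all $I$. The horizontal lifts of the spaces $\theta^{-1}(W\cap V_x^{1,0})$ form an algebraic subbundle $\mathcal E\subset T_P|_S$. Germs of its integral manifolds are the same thing as germs of non-standard flat pairs.

Let $A$ be as in Lemma \ref{frob}. By that lemma and Proposition \ref{generic}, the image of $A^{sm}$ in $B'$ contains no Hodge generic point. This image is constructible, so it is not Zariski dense. Its closure is the required subset.
\end{proof}

\section{Proof of Theorem \ref{main}}
Part 2 follows from part 1: the leaves have positive dimension, and if a very general fiber is simple, the only nonzero persistent abelian subvariety of $X_b$ is $X_b$. By Proposition \ref{closure}, part 1 asks us to show that $W_b\cap V_b$ is a Hodge substructure at all points of $B^o$ near $b$. We treat parts 1 and 3 in two cases.

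\begin{prop}
Theorem \ref{main} holds if $\pi$ is not isotrivial.
\end{prop}
\begin{proof}
Let $U$ be the image of $B'$ in $B^o$, with the image of the closed set of Theorem \ref{flat} removed. Let $b\in Z^o\cap U$. We may assume that $\WW_Z$ has rank $2k>0$. Near $b$, consider the map $Z^o\to V_\C/W_{b,\C}$ induced by $z$. The kernel of its differential is $\theta^{-1}(\WW_Z^{1,0})$, which has constant rank $k$. So its fiber through $b$, together with $\WW_Z\otimes\C$, lifts to a flat pair in $B'$. By the choice of $U$, we have $W_{b,\C}=V_I$ for some $I$.

The complex span of $V_I\cap V_b$ is invariant under the monodromy of $B'$, and hence under $G$. So it equals $V_{I'}$ for some $I'\subset I$. This subspace is compatible with the Hodge decomposition at every point of $B'$, which proves part 1.

Now assume that a very general fiber is not simple. A nonzero proper Hodge substructure at a Hodge generic point is $G$-invariant. Hence $V_\C=V_I\oplus V_J$ with both summands nonzero and rational. The period map $\varphi$ of $V_J$ is a morphism from $B'$ to a moduli space of polarized abelian varieties. By \eqref{star} it is not constant, but it is constant along $T_I$. Choose a nonconstant rational function $f$ on its image. The general level hypersurfaces of $f\circ\varphi$ are tangent to $T_I$. The images of their components give uncountably many hypersurfaces $D\subset B$ with $V_I\subset\WW_D\otimes\C$. They are resonant by Proposition \ref{closure}.
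\end{proof}

\begin{prop}
Theorem \ref{main} holds if $\pi$ is isotrivial, with $U=B^o$.
\end{prop}
\begin{proof}
The Hodge structure is locally constant, so for part 1 it suffices to show that $W_b\cap V_b$ is a Hodge substructure of $V_b$. By Theorem \ref{facts}(3), the smooth fiber $A$ is isogenous to $E^n$ for an elliptic curve $E$.

Suppose that $E$ has complex multiplication by a field $K$. Then $K$ acts on $V_b$, and $K\otimes\R$ is the algebra spanned by the $h_b(t)$. So $W_b$ and $W_b\cap V_b$ are $K$-invariant, and we are done.

Suppose now that $E$ has no complex multiplication. Then $V_b=L\otimes\h^1(E,\Q)$, and the finite monodromy group $H$ acts on $L$ only. By Theorem \ref{facts}(1), $L$ is absolutely irreducible. Let $\tilde B$ be a smooth projective equivariant compactification of the corresponding $H$-cover of $B^o$.

After a further generically finite base change $\hat B\to\tilde B$, with $\hat B$ smooth and projective, the fibration has a rational section. This gives a rational map $\hat B\times A\dashrightarrow X$, and $\theta$ is the mixed K\"unneth component of the pull-back of $\sigma$. So $\theta$ is holomorphic on $\hat B$, hence on $\tilde B$, and it lies in
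\[\bigl(\h^{1,0}(\tilde B)\otimes\h^{1,0}(A)\bigr)^H.\]
Over $B^o$, the variety $X$ is a torsor of finite order under its relative Albanese variety. Hence there is a dominant rational map $X\dashrightarrow(\tilde B\times A)/H$. The displayed space therefore injects into $\h^{2,0}(X)$, and it is spanned by $\theta$.

It follows that $(\h^1(\tilde B,\Q)\otimes L)^H\cong\h^1(E',\Q)$ for an elliptic curve $E'$. A multiple of the evaluation map $L^*\otimes\h^1(E',\Q)\to\h^1(\tilde B,\Q)$ is induced by a morphism $a:\tilde B\to(E')^n$. The Lie algebra of $(E')^n$ is identified with $L_\C$, and $da$ is a nonzero constant multiple of $\theta$.

Let $\tilde Z$ be the closure of a component of the preimage of $Z^o$. Then $W_b^{1,0}=L'\otimes\h^{1,0}(E)$, where $L'\subset L_\C$ is the space of invariant vector fields tangent to $a(\tilde Z)$. This is the Lie algebra of the stabilizer of $a(\tilde Z)$. So it is defined over $K'=\End(E')\otimes\Q$, a field of degree at most two.

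A rational class has $(1,0)$-part $(l_1+\tau l_2)\otimes\omega$ with $l_1,l_2\in L$. Here $\omega$ is a suitable generator of $\h^{1,0}(E)$, and $\bar\tau$ is a period ratio of $E$. As $E$ has no complex multiplication, $\tau\notin K'$. Thus $l_1+\tau l_2\in L'$ implies $l_1,l_2\in L'$. We obtain $W_b\cap V_b=(L'\cap L)\otimes\h^1(E,\Q)$, which is a Hodge substructure.

For part 3, compose $a$ with a projection $(E')^n\to E'$. For a component of a general fiber, $L'$ contains a rational hyperplane of $L_\C$. Since $n\ge2$, the image of this component in $B$ is resonant.
\end{proof}

\section{Proof of Theorem \ref{second}}
In this section $B=\pr^n$. The morphism $\pi$ is equidimensional, hence flat, so $Y$ is the scheme-theoretic preimage of $Z$. Assume that $Y$ has rational singularities. Then $Y$ is normal, and so is $Z$ by faithful flatness. Assume also that $\WW_Z\ne0$. By Proposition \ref{closure}, it suffices to prove that $Z$ is linear and $Y$ is singular.

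Let $e$ be the $Q$-orthogonal projector onto $\WW_Z$. It is flat, self-adjoint and of Hodge type $(0,0)$. Through $\theta$ it acts on $T_{\pr^n}|_{Z^o}$, and its image is contained in $T_{Z^o}$.

\begin{lem}\label{extend}
The projector $e$ extends to an endomorphism of $T_{\pr^n}|_Z$.
\end{lem}
\begin{proof}
By Matsushita \cite{Ma2}, $R^i\pi_*\ob_X\cong\Omega^i_{\pr^n}$ for all $i$. Send a local $1$-form $\xi$ on $\pr^n$ to the contraction of the vector field $\sigma^{-1}(\pi^*\xi)$ with the ample class in $\h^1(X,\Omega_X^1)$. This is a nonzero map $\Omega^1_{\pr^n}\to R^1\pi_*\ob_X$. It is an isomorphism because $\Omega^1_{\pr^n}$ is simple. Up to a constant, it induces an isomorphism $T_{\pr^n}\cong(R^1\pi_*\ob_X)^*$ which extends
\[\theta:T_{B^o}\to\cV^{1,0}\cong(\cV/\cV^{1,0})^*.\]
All $R^i\pi_*\ob_X$ are locally free, so they commute with base change. Thus we have to extend the action of $e$ on $\cV/\cV^{1,0}$ to the vector bundle $R^1\pi_*\ob_Y$.

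Since $Z$ is normal, we may remove a subset of codimension two and assume that $Z$ and the divisor $Z\setminus Z^o$ are smooth. Take a resolution of $Y$ which is an isomorphism over $Z^o$. It does not change $R^1\pi_*\ob_Y$, because the singularities are rational. By Koll\'ar \cite[Theorem 2.6]{Ko}, this sheaf is then the graded piece $\mathrm{Gr}^0$, for the Hodge filtration, of the lower canonical extension of $\cV|_{Z^o}$. A flat endomorphism preserving the Hodge filtration acts on this extension and on its graded pieces.
\end{proof}

\begin{prop}
The subvariety $Z$ is linear.
\end{prop}
\begin{proof}
Let $\dim Z\ge2$. Then $\h^1(Z,\ob_Z(-1))=0$ by Mumford's vanishing theorem for normal varieties \cite{Mu}. The Euler sequence gives $\h^0(Z,T_{\pr^n}(-1)|_Z)=\C^{n+1}$, and $e$ induces a projector $\tilde e$ of this space. Evaluation at $x\in Z$ has as its kernel the line $x\subset\C^{n+1}$, so $\tilde e$ preserves this line. As $Z$ is irreducible, it lies in $\pr(\ker\tilde e)$ or in $\pr(\im\tilde e)$.

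In the first case $T_{Z^o}\subset\ker e$, which contradicts $0\ne\im e\subset T_{Z^o}$. In the second case $\im e$ is the restriction of the tangent bundle of $\pr(\im\tilde e)$. It is contained in $T_{Z^o}$, so $Z=\pr(\im\tilde e)$.

Let $\dim Z=1$. Then $Z$ is smooth and $e$ is a retraction $T_{\pr^n}|_Z\to T_Z$. Hence $T_Z(-1)$ is globally generated and $\deg Z\le2-2g(Z)$. So $Z$ is a line or a conic. For a conic in a plane we have $T_{\pr^2}|_Z\cong\ob_{\pr^1}(3)^{\oplus2}$, which has no nonzero map to $T_Z\cong\ob_{\pr^1}(2)$.
\end{proof}

For a linear subspace we can use the deformation argument of \cite{Ab1}.

\begin{prop}
The variety $Y$ is singular.
\end{prop}
\begin{proof}
Consider the pairs $(\Lambda,b)$, where $\Lambda$ is a linear subspace of dimension $\dim Z$ with smooth preimage and $b\in\Lambda\cap B^o$. They form a connected variety. So the rank of $\h^2(\pi^{-1}(\Lambda),\Q)\to\h^2(X_b,\Q)$ does not depend on the pair. By the invariant cycle theorem \cite[4.1.1]{De1} it equals $\dim\h^0(\Lambda\cap B^o,\Lambda^2\VV)$.

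For general $\Lambda$, the map $\pi_1(\Lambda\cap B^o)\to\pi_1(B^o)$ is onto by the Zariski--Lefschetz theorem. So this rank is one by Theorem \ref{facts}(1). Over $Z^o$, however, the splitting $\VV_\R=\WW_Z\oplus\WW_Z^\perp$ gives two independent invariants in $\Lambda^2\VV_\R$. Hence the preimage of $Z$ is not smooth.
\end{proof}

\section{Examples}\label{sex}
The first two examples are Beauville--Mukai systems. Let $\Sigma\subset\pr^2$ be an irreducible sextic with at most simple singularities. Let $S$ be the K3 surface resolving the double plane branched along $\Sigma$, and let $H$ be the pull-back of a line. For a generic polarization, the moduli space $X$ of stable sheaves on $S$ with Mukai vector $(0,H,1)$ is a projective IHS fourfold. The support map $\pi:X\to|H|=\check\pr^2$ is a Lagrangian fibration, whose general fibers are the Jacobians of the genus two curves $C_\ell$ over lines $\ell$. Up to a constant, $\theta$ is the adjunction isomorphism $\h^0(N_{C_\ell/S})\cong\h^0(K_{C_\ell})$. See \cite{Be,DM,Yo}.

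\begin{lem}
A very general fiber of $\pi$ is simple.
\end{lem}
\begin{proof}
A general tangent line to $\Sigma$ gives a Picard--Lefschetz transvection, whose vanishing cycle $v$ is nonzero modulo $2$. In particular $\pi$ is not isotrivial, and each vector of the monodromy orbit of $v$ lies in one of the $V_i$ of Proposition \ref{sp}. As $\Sigma$ is irreducible, the monodromy acts on $\ell\cap\Sigma$ as the full symmetric group. So it is transitive on the $15$ nonzero elements of $\h^1(C_\ell,\mathbb Z/2)$. Two lattices of rank at most two account for at most six of them. Hence $m=1$.
\end{proof}

Let $D\subset\check\pr^2$ be a curve meeting $B^o$, and let $\ell\in D$ be general. The tangent line to $D$ at $\ell$ corresponds to a point $p_\ell\in\ell$. Choose a coordinate $t$ on $\ell$ with $p_\ell=\infty$, and write $C_\ell$ as $w^2=f(t)$. Then $\theta(T_{D,\ell})$ is spanned by the differential vanishing over $p_\ell$, which is $dt/w$. If $dt/w$ is pulled back from an elliptic curve, then the leaves in $X_\ell$ are elliptic curves and $D$ is resonant.

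\begin{ex}[A resonant line]
Let $\Sigma$ be a general sextic of the form $g(x^2,y,z)=0$, and let $D$ be the pencil of lines through $(1:0:0)$. Then $f(t)=c(t^2)$ for a cubic polynomial $c$. The substitution $\zeta=t^{-2}$, $\eta=wt^{-3}$ maps $C_\ell$ to the elliptic curve $\eta^2=\zeta^3c(1/\zeta)$, and $d\zeta/\eta=-2\,dt/w$. So $D$ is resonant.

The members of the pencil are integral with at most two nodes, and its total space is a blow-up of $S$ at two points. By the local description of compactified Jacobians \cite{CKV}, the only singularities of $Y$ are nodes $u_1v_1=u_2v_2$. These are rational. So the linear subspaces must be excluded in Theorem \ref{second}(1), and the finite set in Theorem \ref{main}(2) can be nonempty.
\end{ex}

\begin{ex}[A resonant cubic]
Take
\[\Sigma:\ (xy+yz+zx)^3=54\,x^2y^2z^2.\]
This is the Cremona transform of the smooth cubic $(x+y+z)^3=54xyz$. It is irreducible, and its singularities are three points of type $E_6$. Let $D$ be the set of lines
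\[\alpha^3x+\beta^3y+\gamma^3z=0,\qquad\alpha+\beta+\gamma=0.\]
In dual coordinates, $D$ is the nodal cubic $(\check x+\check y+\check z)^3=27\check x\check y\check z$. We have $p_\ell=(\alpha^{-2}:\beta^{-2}:\gamma^{-2})$, so we parametrize $\ell$ by
\[x=\frac{\alpha t+\beta-\gamma}{\alpha^3},\qquad y=\frac{\beta t+\gamma-\alpha}{\beta^3},\qquad z=\frac{\gamma t+\alpha-\beta}{\gamma^3}.\]
Put $\varepsilon=\alpha\beta\gamma$, $s=\alpha\beta+\beta\gamma+\gamma\alpha$ and $u=-(\alpha-\beta)(\beta-\gamma)(\gamma-\alpha)/\varepsilon$. Then $-4s^3=\varepsilon^2(u^2+27)$ and
\[xy+yz+zx=-2s\varepsilon^{-2}(t^2+ut-6),\qquad xyz=\varepsilon^{-2}(t^3+ut^2-9t-u).\]
Hence, up to a constant factor,
\[f=(u^2+27)(t^2+ut-6)^3-27(t^3+ut^2-9t-u)^2=u^2PR,\]
where
\[P=t^3+ut^2-9t+\frac{27}u,\qquad R=t^3+\Bigl(2u+\frac{27}u\Bigr)t^2+(u^2+18)t-9u-\frac{216}u.\]
For $u=3$ the six roots are distinct, so $D$ meets $B^o$. Put $\xi=t+u/3$ and $\mu=u^2+27$. Then $P=\xi^3+a\xi+b$ and $R=\xi^3+p\xi^2+q$, with
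\[a=-\frac\mu3,\qquad b=\frac{\mu(2u^2+27)}{27u},\qquad p=\frac\mu u,\qquad q=-\frac{4\mu(u^2+54)}{27u}.\]
These satisfy $q=4b+\frac43ap$, which is the condition in Goursat's reduction of hyperelliptic integrals \cite{Go}. Indeed, under this condition the function $\zeta=P/(3\xi-p)$ satisfies
\[\zeta\bigl(4(3\zeta-a)^3-27(b+p\zeta)^2\bigr)=3PR\,\Bigl(\frac{d\zeta}{d\xi}\Bigr)^2.\]
So $dt/w$ is pulled back from an elliptic curve by a map of degree three, and $D$ is resonant. Thus the assumption on the singularities in Theorem \ref{second}(1) cannot be dropped, even when a very general fiber is simple.
\end{ex}

\begin{ex}[Special leaves]
Let $X$ be the generalized Kummer fourfold of a product $E\times E'$ of elliptic curves, fibered over $|\ob_{E'}(3\cdot0)|=\pr^2$. A general fiber is $\{x\in E^3:\sum x_i=0\}$. Let $D$ be a general line, so that $Y$ is smooth and $D$ is non-resonant.

The preimage of $D$ in the abelian surface $\{y\in(E')^3:\sum y_i=0\}$ is a smooth ample curve, so its Gauss map is surjective. For a tangent vector $v=(v_1,v_2,v_3)$, the form $\theta(v)$ is proportional to $\sum v_i\,dx_i$. Whenever the direction of $v$ is rational, the leaves are elliptic curves. This happens over infinitely many points of $D$. So even for smooth $Y$, the fibers in which the leaves are not Zariski dense can form a Zariski dense subset of $Y$.
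\end{ex}

\end{document}
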